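\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Critical fractional Schr\"odinger--Poisson--Slater equations:\\ infinitely many solutions and a sharp existence threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study radial solutions, in a fractional Coulomb--Sobolev space, of
\[
(-\Delta)^su+(I_\alpha*u^2)u=\lambda|u|^{p-2}u+\mu|u|^{q-2}u+|u|^{2^*-2}u\quad\text{in }\R^N .
\]
Here $0<s<1<\alpha<N$, $4s+\alpha\ne N$, and $q$ lies between the Coulomb--Sobolev exponent $p$ and the Sobolev exponent $2^*$. Gloss, Mercuri, Perera and Ribeiro found finitely many solutions when $4s>N$ and either $\mu$ is large or $\lambda$ is slightly below an eigenvalue. We show that if $|q-2^*|<1$ there are infinitely many solutions for every $\mu>0$ and every $\lambda\in\R$, with no further restriction on $N,s,\alpha$. We also determine exactly the exponents $q$ for which a nontrivial solution exists for all $\mu>0$ and all nonresonant $\lambda$. For the remaining exponents there is none when $\lambda,\mu\geq0$ are small. Finally, we prove the Pohozaev identity for radial weak solutions in the case $4s+\alpha<N$, which had been left open.
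\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the critical fractional Schr\"odinger--Poisson--Slater equation
\begin{equation}\label{P}
(-\Delta)^su+(I_\alpha*u^2)u=\lambda|u|^{p-2}u+\mu|u|^{q-2}u+|u|^{2^*-2}u\quad\text{in }\R^N,\tag{$\mathcal P$}
\end{equation}
where $N\ge2$, $0<s<1$, $1<\alpha<N$, $I_\alpha(x)=C_\alpha|x|^{\alpha-N}$ is the Riesz kernel, and
\[
2^*=\frac{2N}{N-2s},\qquad p=2^*_{s,\alpha}=\frac{2(4s+\alpha)}{2s+\alpha}.
\]
Our only other standing assumption is
\[
\sigma:=4s+\alpha-N\neq0 .
\]
It means that $p\ne2^*$. One has $p<2^*$ if $\sigma>0$ and $p>2^*$ if $\sigma<0$.

Solutions are sought in the space $E$ of radial functions for which
\[
\|u\|_E^2=\|(-\Delta)^{s/2}u\|_2^2+\Big(\int_{\R^N}(I_\alpha*u^2)u^2\Big)^{1/2}
\]
is finite. This is a uniformly convex Banach space \cite{BGMMV,GMPR}. Put
\[
p_{\rm rad}=2+\frac{4s(N-\alpha)}{2s(N+\alpha-2)+N-\alpha},
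\]
and call $r$ \emph{admissible} if $r=2^*$ or $r$ lies strictly between $2^*$ and $p_{\rm rad}$. The exponent $p$ is admissible. By \cite[Theorems 1.1, 1.4 and 1.5]{BGMMV}, $E$ embeds in $L^r(\R^N)$ for every admissible $r$, and the embedding is compact if $r\neq2^*$. A solution of \eqref{P} is a critical point in $E$ of the even $C^1$ functional
\[
\Phi(u)=\frac12\|(-\Delta)^{s/2}u\|_2^2+\frac14\int_{\R^N}(I_\alpha*u^2)u^2-\int_{\R^N}\Big(\frac\lambda p|u|^p+\frac\mu q|u|^q+\frac1{2^*}|u|^{2^*}\Big).
\]
As in \cite{GMPR,MP}, $\lambda$ is called an \emph{eigenvalue} if the scale invariant equation
\begin{equation}\label{NE}
(-\Delta)^su+(I_\alpha*u^2)u=\lambda|u|^{p-2}u
\end{equation}
has a solution in $E\setminus\{0\}$.

\medskip
For $s=1$, $N=3$ and $\alpha=2$, Ianni and Ruiz \cite{IR} discovered this eigenvalue problem and obtained infinitely many solutions for subcritical powers above $p$. Mercuri and Perera \cite{MP} built a critical point theory around the scaling. Gloss, Mercuri, Perera and Ribeiro \cite{GMPR} carried it over to $0<s<1$ when $\sigma>0$. For \eqref{P} they need $4s>N$, hence $N\le3$. Under this assumption they obtain $m$ pairs of solutions if $\lambda$ is slightly below a minimax eigenvalue of multiplicity $m$, or if $\mu>\mu_m$ \cite[Theorems 1.7 and 1.9]{GMPR}. Earlier fractional results, due to Hu, Li and Zhao and to Feng and Su, concern ground states; they are described in the introduction of \cite{GMPR}.

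More is known for $s=1$. Marinho, Mercuri and Perera \cite{MMP} prove the analogues of the two multiplicity theorems just quoted for general Riesz terms, under the analogue of the condition $4s>N$. Perera and Silva \cite{PS} obtain a solution for every $\mu>0$ when $\lambda=0$, under restrictions such as $q>2^*-2$. For $\alpha=2$, $\mu=0$ and $N\ge4$, Perera \cite{Pe} has recently proved a Brezis--Nirenberg type theorem, which gives one solution for each $\lambda>0$ that is not an eigenvalue. None of these works gives infinitely many solutions of \eqref{P} for fixed $\lambda$ and $\mu$, and we know of no such result, or of a sharp existence threshold, even for $s=1$.

\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

We treat two kinds of perturbation at once:
\begin{equation}\label{H}
\begin{array}{l}
\text{either $\mu>0$, $\lambda\in\R$ and $q$ lies strictly between $p$ and $2^*$,}\\
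\text{or $\mu=0$, $\lambda>0$ and $q=p$.}
\end{array}\tag{H}
\end{equation}

\begin{theorem}\label{th:inf}
Assume \eqref{H} and $|q-2^*|<1$. Then \eqref{P} has a sequence of solutions $u_n\in E$ with $\Phi(u_n)\to\infty$.
\end{theorem}

Here $\lambda$ may be an eigenvalue. The condition on $q$ is often automatic, because $|p-2^*|$ is less than $16s^2/(N^2-4s^2)$ if $\sigma>0$, and less than $4s/(2s+\alpha)$ if $\sigma<0$. Together with identity \eqref{poh} below, this gives the following.

\begin{corollary}
Suppose that $\sigma>0$ and $N\ge2\sqrt5\,s$ (for instance $N\geq5$), or that $\sigma<0$ and $\alpha\ge2s$. Then \eqref{P} has infinitely many solutions whenever \eqref{H} holds. If $\mu=0$ and $\lambda\le0$, it has only the trivial solution.
\end{corollary}

An example is the relativistic case $N=3$, $\alpha=2$, $s=1/2$, where $p=8/3$ is the Slater exponent and $2^*=3$.

One would like to drop the condition on $q$ altogether. This is impossible, and the next theorem says exactly when even one solution can be guaranteed. If $2p<2^*$, then $\sigma>2(N-2s)$ and the number
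\[
q_*=2^*-\frac{2\sigma}{\sigma-(N-2s)}
\]
lies in $(p,2^*-2)$. We call $q$ \emph{exceptional} if $2p<2^*$ and $p\le q\le q_*$.

\begin{theorem}\label{th:sharp}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] If $q$ is not exceptional and $\lambda$ is not an eigenvalue, then \eqref{P} has a nontrivial solution in $E$.
\item[(ii)] If $q$ is exceptional, there is $\varepsilon=\varepsilon(N,s,\alpha,q)>0$ such that \eqref{P} has no nontrivial solution in $E$ when $\lambda,\mu\in[0,\varepsilon]$.
\end{enumerate}
\end{theorem}

Part (ii) makes no assumption on the sign or on the energy of the solutions. There are no exceptional exponents if $N\ge4s$, or if $N=3$ and $\alpha\le2$. On the other hand, for $N=2$, $s=9/10$, $\alpha=3/2$ one has $2^*=20$, and the exceptional exponents fill the interval $[34/11,518/29]$.

For large $\mu$ no condition on $q$ is needed. The following theorem removes both $4s>N$ and $\sigma>0$ from \cite[Theorem 1.9]{GMPR}.

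\begin{theorem}\label{th:large}
Let $q$ lie strictly between $p$ and $2^*$, let $\lambda\in\R$ and $m\ge1$. If $\mu$ is large enough, then $\Phi$ has at least $m$ distinct positive critical values.
\end{theorem}

The restriction $\sigma>0$ in \cite{GMPR} comes from the Pohozaev identity, and the case $\sigma<0$ is raised there as an open question. We settle it in $E$.

\begin{theorem}\label{th:poh}
Let $f:\R\to\R$ be locally Lipschitz, with $|f(u)|\le C(|u|^{q_1-1}+|u|^{q_2-1})$ for some admissible $q_1,q_2$, and let $F(u)=\int_0^uf$. Every weak solution $u\in E$ of $(-\Delta)^su+(I_\alpha*u^2)u=f(u)$ satisfies
\[
\frac{N-2s}2\|(-\Delta)^{s/2}u\|_2^2+\frac{N+\alpha}4\int_{\R^N}(I_\alpha*u^2)u^2=N\int_{\R^N}F(u).
\]
\end{theorem}

\begin{remark}
Two questions remain open for nonexceptional $q$ with $|q-2^*|\ge1$: whether there are infinitely many radial solutions, and whether Theorem \ref{th:sharp}(i) holds at eigenvalues. For a linear perturbation of the Laplacian, the condition $2^*-q<1$ reads $N>6$, which is a true threshold for radial nodal solutions in a ball \cite{ABP}. We therefore expect it to be sharp here as well, but we do not prove this.
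\end{remark}

The plan of the proof of Theorem \ref{th:inf} is that of Devillanova and Solimini \cite{DS}: approximate the critical exponent, and exclude blow-up by a local Pohozaev identity. Yan, Yang and Yu \cite{YYY} used this plan for the spectral fractional Laplacian on bounded domains. We carry it out in Emden--Fowler variables (see \cite{DG,DPGW} for the fractional Laplacian in these variables). There the cases $\sigma>0$ and $\sigma<0$ take the same form, all admissible exponents are locally subcritical, and weighted estimates in the style of Agmon \cite{Ag} replace pointwise bounds. Bounded Palais--Smale sequences come from the augmented functional of Jeanjean \cite{Je} and of Hirata, Ikoma and Tanaka \cite{HIT}. The idea of proving radial nonexistence with a weighted Pohozaev multiplier goes back to Brezis and Nirenberg \cite{BN}. Our nonlocal version of it, Lemma \ref{lem:Q}, was suggested by the monotonicity formula in \cite{FLS}.

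Section \ref{sec:line} sets up the problem on the line, and Section \ref{sec:approx} solves the approximating problems. Theorems \ref{th:inf} and \ref{th:large} are proved in Section \ref{sec:crit}, and Theorem \ref{th:sharp} in Section \ref{sec:sharp}. Appendix \ref{app:poh} contains the regularity theory and the proof of Theorem \ref{th:poh}. Appendix \ref{app:Q} contains the proof of Lemma \ref{lem:Q}.

\section{The Coulomb--Sobolev space on the line}\label{sec:line}

Set $a=(N-2s)/2$, $b=(N-\alpha)/2$, $\nu=|\sigma|$ and, for admissible $r$,
\[
\kappa_r=a|2^*-r|,\qquad\gamma_r=\frac r2-\frac{\kappa_r}\nu .
\]
Both are affine in $r$. We have $\nu/2+b=2s$ if $\sigma>0$, and $b>\nu/2$ if $\sigma<0$. A computation then gives
\begin{equation}\label{exps}
\kappa_p=\frac{\nu(p-2)}2=\frac{2s\nu}{2s+\alpha}<\min\Big\{\nu,\frac\nu2+b\Big\},\qquad\gamma_p=1<\gamma_{2^*}.
\end{equation}
Let $J_j=[j,j+1]$ for $j\in\mathbb Z$. Since $N\ge2$ and $p_{\rm rad}<2+4s$, we can fix $\bar r>\max\{2^*,p_{\rm rad}\}$ with $(\bar r-2)/\bar r<2s$. Then $H^s(J_j)$ embeds compactly in $L^{\bar r}(J_j)$. From now on integrals are over $\R$ or $\R^2$. In double integrals the variables are $t,y$, and we write $h=t-y$ and $[z]=z(t)-z(y)$.

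\subsection{Change of variables}

For $u\in E$ write
\[
u(x)=|x|^{-a}v(t),\qquad t=\operatorname{sgn}(\sigma)\log|x| .
\]
Let $c_{N,s}$ be the constant in the singular integral defining $(-\Delta)^s$, and put
\[
K(h)=c_{N,s}\int_{S^{N-1}}\frac{d\theta}{(2\cosh h-2\theta_1)^{a+2s}},\qquad k(h)=C_\alpha\int_{S^{N-1}}\frac{d\theta}{(2\cosh h-2\theta_1)^{b}} .
\]
These kernels are even, and smooth and decreasing on $(0,\infty)$. Because $\alpha>1$, $k$ is continuous at $0$. Moreover,
\begin{equation}\label{kern}
\begin{gathered}
K\asymp|h|^{-1-2s}\ \ (|h|\le1),\qquad K\asymp e^{-(a+2s)|h|}\ \ (|h|\ge1),\qquad k\asymp e^{-b|h|},\\
|K'|/K+|k'|/k\le C(1+1/|h|).
\end{gathered}
\end{equation}
For $|\eta|\le a$ let $\Lambda_\eta=\int K(h)(\cosh\eta h-1)\,dh$, and let $\Lambda=\Lambda_a$. Define
\begin{gather*}
\cL(v,z)=\Lambda\int vz+\frac12\iint K(h)[v][z],\qquad\|v\|^2=\cL(v,v),\qquad P_r(v)=\int e^{\kappa_rt}|v|^r,\\
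\rho_v=e^{\nu t/2}v^2,\qquad W_v=e^{\nu t/2}\,(k*\rho_v),\qquad D(v)=\int W_vv^2,\qquad I(v)=\frac12\|v\|^2+\frac14D(v).
\end{gather*}
In polar coordinates, $\|(-\Delta)^{s/2}u\|_2^2$, $\int_{\R^N}(I_\alpha*u^2)u^2$ and $\int_{\R^N}|u|^r$ become $|S^{N-1}|$ times $\|v\|^2$, $D(v)$ and $P_r(v)$. The first of these identities is the ground state representation of \cite{FLiS}. It follows from Hardy's inequality, which gives $v\in L^2$, and from
\[
e^{a(t+y)}[e^{-a\cdot}v]^2=[v]^2+(e^{-ah}-1)v(t)^2+(e^{ah}-1)v(y)^2 .
\]
By \eqref{kern}, $\|\cdot\|$ is equivalent to the norm of $H^s(\R)$. By \eqref{kern} and Young's inequality,
\begin{equation}\label{D}
D(v)\asymp\sum_je^{\nu j}\|v\|_{L^2(J_j)}^4,\qquad\int_{J_j}W_vv^2\ge c\,e^{\nu j}\|v\|_{L^2(J_j)}^4 .
\end{equation}
We thus identify $E$ with $X=\{v\in H^s(\R):D(v)<\infty\}$. By \eqref{D}, $C_c^\infty(\R)$ is dense in $X$ and translations act continuously on $X$. The operator associated with $\cL$ is denoted by $L$. Note that $Le^{\eta t}=(\Lambda-\Lambda_\eta)e^{\eta t}$ for $|\eta|\le a$.

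The scaling of \cite{GMPR} becomes, after reparametrization, $v_\tau=\tau^{1/2}v(\cdot+\nu^{-1}\log\tau)$ for $\tau>0$, with $v_0=0$. It satisfies
\begin{equation}\label{scal}
\|v_\tau\|^2=\tau\|v\|^2,\qquad D(v_\tau)=\tau D(v),\qquad P_r(v_\tau)=\tau^{\gamma_r}P_r(v).
\end{equation}
Hence the embeddings give $P_r\le CI^{\gamma_r}$. We also need a local form of this bound. Let $m=(p-2)/(2s)$. The Gagliardo--Nirenberg inequality on $J_j$ reads $\|v\|_{L^p}^p\le C\|v\|_{L^2}^{p-m}\|v\|_{H^s}^m$, and $\nu(p-m)/4-\kappa_p=\nu(\alpha-1)/(4s+2\alpha)>0$. So \eqref{D} gives
\begin{equation}\label{GN}
\int_{J_j}e^{\kappa_pt}|v|^p\le Ce^{-cj}\|v\|_{H^s(J_j)}^{(p-2)/(2s)}\qquad\text{if }D(v)\le1\text{ and }j\ge0 .
\end{equation}
Finally,
\begin{equation}\label{S+}
v_n\rightharpoonup v\ \text{ and }\ I'(v_n)(v_n-v)\to0\quad\Longrightarrow\quad v_n\to v\text{ in }X.
\end{equation}
Indeed, $I$ is convex, so $\limsup I(v_n)\le I(v)$. By lower semicontinuity both terms of $I$ converge, and uniform convexity applies.

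\subsection{Pohozaev identities}

Let $\cR$ be the closed interval with endpoints $2^*$ and $(q+2^*)/2$. For $r\in\cR$ put
\[
\Phi_r=I-\frac\lambda pP_p-\frac\mu qP_q-\frac1rP_r,
\]
so that $\Phi(u)=|S^{N-1}|\Phi_{2^*}(v)$. More generally, the equation in Theorem \ref{th:poh} becomes
\begin{equation}\label{eq}
Lv+W_vv=G_v(t,v),\qquad G(t,v)=|x|^NF(|x|^{-a}v).
\end{equation}
For $\Phi_r$ we have $G=\frac\lambda pe^{\kappa_pt}|v|^p+\frac\mu qe^{\kappa_qt}|v|^q+\frac1re^{\kappa_rt}|v|^r$.

A \emph{multiplier} is a smooth function $\phi$ with $\phi$ and $\phi'$ bounded. We associate with it the quadratic form
\[
Q_\phi(z)=-\frac\Lambda2\int\phi'z^2-\frac14\iint K_\phi[z]^2,\qquad K_\phi=(\phi'(t)+\phi'(y))K(h)+[\phi]K'(h).
\]
By \eqref{kern}, $|K_\phi|\le C\|\phi\|_{C^1}K$, so $Q_\phi$ is continuous on $H^s$. If $z\in H^s\cap H^{1+s}_{\rm loc}$ and one of $z,\phi$ has compact support, then
\begin{equation}\label{LQ}
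\cL(z,\phi z')=Q_\phi(z).
\end{equation}
To see this, note that $2[z][\phi z']=(\phi(t)\partial_t+\phi(y)\partial_y)[z]^2$. Multiply $K$ by $\zeta(h/\epsilon)$, where $\zeta$ is smooth and even, vanishes near $0$ and equals $1$ near infinity. Integrate by parts and let $\epsilon\to0$. The bound on $K_\phi$ is uniform in $\epsilon$, so dominated convergence applies.

The next lemma is proved in Appendix \ref{app:poh}.

\begin{lemma}\label{lem:poh}
Let $f$ be as in Theorem \ref{th:poh} and let $v\in X$ solve \eqref{eq}. Then, for every multiplier $\phi$,
\begin{equation}\label{locpoh}
Q_\phi(v)+\int\phi'G+\int\phi\,G_t=\int\Big(\frac\nu4\phi+\frac12\phi'\Big)W_vv^2+\frac14\iint[\phi]k'(h)\rho_v(t)\rho_v(y).
\end{equation}
\end{lemma}

In the last term, $|[\phi]k'|\le C\|\phi\|_{C^1}k$. Taking $\phi=1$, and then using $\Phi_r'(v)v=0$, we find that every critical point of $\Phi_r$ satisfies
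\begin{align}
\frac\nu4D(v)&=\frac{\lambda\kappa_p}pP_p(v)+\frac{\mu\kappa_q}qP_q(v)+\frac{\kappa_r}rP_r(v),\label{poh}\\
\Phi_r(v)&=\frac{\mu(\gamma_q-1)}qP_q(v)+\frac{\gamma_r-1}rP_r(v).\label{level}
\end{align}

\subsection{Localization and weighted estimates}

If $\omega$ is bounded and Lipschitz, then $[z][\omega^2z]=[\omega z]^2-[\omega]^2z(t)z(y)$. Hence
\begin{equation}\label{IMS}
\cL(z,\omega^2z)=\|\omega z\|^2-\frac12\iint K[\omega]^2z(t)z(y).
\end{equation}
A \emph{cutoff} is a smooth function whose derivative has compact support.

\begin{lemma}\label{lem:loc}
Let $0<\eta<a+2s$, let $\phi$ be a multiplier, and let $\chi,\chi_1,\dots,\chi_l$ be cutoffs with $\sum\chi_i^2=1$. Then, for $z\in H^s$,
\[
\iint K[\chi]^2|z(t)z(y)|+\Big|Q_\phi(z)-\sum_iQ_\phi(\chi_iz)\Big|\le C\|e^{-\eta|t|}z\|_2^2 .
\]
If $\phi$ is constant on the support of $\chi$, then $Q_\phi(\chi z)=0$.
\end{lemma}

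\begin{proof}
If $[\chi]\ne0$, the segment between $t$ and $y$ meets the support of $\chi'$, so $|h|\ge|t|+|y|-C$. Thus $K[\chi]^2\le Ce^{-(a+2s)(|t|+|y|)}$ for $|h|\ge1$. For $|h|\le1$, it is $O(|h|^{1-2s})$ and has bounded support. The Cauchy--Schwarz inequality now bounds the first term. The second term reduces to the first, since $|K_\phi|\le CK$ and $\sum[\chi_iz]^2=[z]^2+\sum[\chi_i]^2z(t)z(y)$. For the last claim, subtract a constant from $\phi$, which does not change $Q_\phi$, and use \eqref{LQ} and density.
\end{proof}

Fix $\eta\in(0,a)$ and put $c_\eta=1-\Lambda_\eta/\Lambda\in(0,1)$. Given $r\in\cR$ and $v\in X$, call $j\in\mathbb Z$ \emph{good} if
\[
e^{\kappa_rj}\|v\|_{L^r(J_j)}^{r-2}<\epsilon_0,
\]
and \emph{bad} otherwise. We have $\sum_j\|z\|_{L^r(J_j)}^2\le C\|z\|^2$. By H\"older's inequality we can therefore fix $\epsilon_0=\epsilon_0(N,s,\alpha,\eta)>0$ so small that
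\begin{equation}\label{good}
\sum_{j\text{ good}}\int_{J_j}e^{\kappa_rt}|v|^{r-2}z^2\le\frac{c_\eta}2\|z\|^2\qquad\text{for all }z\in H^s.
\end{equation}

\begin{lemma}\label{lem:agmon}
Let $v$ be a critical point of $\Phi_r$. Let $\omega>0$ be bounded, with $\log\omega$ Lipschitz of constant $\eta$. Then
\[
\frac{c_\eta}2\|\omega v\|^2\le\int\omega^2\big(|\lambda|e^{\kappa_pt}|v|^p+\mu e^{\kappa_qt}|v|^q\big)+\sum_{j\text{ bad}}\int_{J_j}\omega^2e^{\kappa_rt}|v|^r .
\]
\end{lemma}

\begin{proof}
We have $[\omega]^2\le2(\cosh\eta h-1)\omega(t)\omega(y)$. So \eqref{IMS} gives
\[
\cL(v,\omega^2v)\ge\|\omega v\|^2-\Lambda_\eta\|\omega v\|_2^2\ge c_\eta\|\omega v\|^2 .
\]
Test the equation with $\omega^2v$, and use $W_v\ge0$ and \eqref{good}.
\end{proof}

\section{Solutions to the approximating problems}\label{sec:approx}

The point of the next result is that the bounds are uniform as $r\to2^*$.

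\begin{proposition}\label{prop:minimax}
Assume \eqref{H}. For each $M>0$ there is $M'$ such that, for every $r\in\cR\setminus\{2^*\}$, the functional $\Phi_r$ has a critical point $v$ with
\[
M\le\Phi_r(v)\le M',\qquad I(v)\le M' .
\]
If $\mu>0$, this remains true when the term $P_r/r$ is multiplied by $\epsilon\in[0,1]$, with $M'$ independent of $\epsilon$.
\end{proposition}

\begin{proof}
All constants below are independent of $r$ and $\epsilon$; if $\mu=0$ we take $\epsilon=1$. Fix an admissible $r_0$ such that $p$ lies strictly between $r_0$ and $2^*$ and $0<\gamma_{r_0}<1$.

\emph{Step 1: an odd map.} Let $S=\{I=2M\}$. On $S$ the functional $P_{r_0}$ is bounded. By H\"older's inequality between $P_{r_0}$ and $P_{2^*}$, there is $\delta>0$ such that
\[
v\in S,\ \ \|v\|_{2^*}\le\delta\quad\Longrightarrow\quad\Phi_r(v)\ge M .
\]
We construct an integer $n$ and an odd continuous map $Z:X\to\R^n$ that has no zero on $S\cap\{\|v\|_{2^*}\ge\delta\}$.

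For $\varrho\in(0,1)$, let $m_j(v)$ be the mean of $v$ over $\varrho J_j$, and let $\Pi v$ be the step function with these values. On $S$ we have $\|v-\Pi v\|_2\le C\varrho^s$ and $\|v-\Pi v\|_{\bar r}\le C$. So we can fix $\varrho$ with $\|v-\Pi v\|_{2^*}\le\delta/2$ on $S$. If $v\in S$ and $\|v\|_{2^*}\ge\delta$, then
\[
(\delta/2)^{2^*}\le\|\Pi v\|_2^2\,\sup_j|m_j(v)|^{2^*-2}.
\]
Hence $\sup_j|m_j(v)|>\delta'$ for a fixed $\delta'>0$. Since $\|\Pi v\|_2$ is bounded on $S$, there is $n$ such that at most $n$ indices satisfy $|m_j(v)|>\delta'$. Choose distinct numbers $\theta_j\in(0,1)$ with $\sum_j\theta_j<\infty$, and set
\[
Z(v)=\Big(\sum_j\theta_j^{\,l}\operatorname{sgn}(m_j(v))\,(|m_j(v)|-\delta')_+\Big)_{l=1}^n .
\]
This map has the required property, because Vandermonde matrices are invertible.

\emph{Step 2: the minimax level.} Identify $\R^{n+1}$ with a subspace of $C_c^\infty(0,1)$, and let $B$ be its closed unit ball. By \eqref{scal}, for $w\in\partial B$ and $\tau\ge1$,
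\[
\Phi_r(w_\tau)\le C\tau-c\tau^\gamma ,
\]
where $\gamma=\gamma_q$ if $\mu>0$ and $\gamma=\min_{r\in\cR}\gamma_r$ if $\mu=0$. In both cases $\gamma>1$. Define $\psi_0(\tau w)=w_{R\tau}$ for $w\in\partial B$ and $0\le\tau\le1$. For large $R$, the odd continuous map $\psi_0:B\to X$ satisfies $\Phi_r\circ\psi_0\le0$ and $I\circ\psi_0>2M$ on $\partial B$. Let $\Gamma$ be the class of odd continuous maps $\psi:B\to X$ that equal $\psi_0$ on $\partial B$, and put
\[
c_r=\inf_{\psi\in\Gamma}\max_B\Phi_r\circ\psi\le\max_B\Phi_r\circ\psi_0\le C .
\]
For $\psi\in\Gamma$, the set $\{I\circ\psi<2M\}$ is a bounded symmetric open neighbourhood of $0$ in $\R^{n+1}$, and $\psi$ maps its boundary into $S$. By the Borsuk--Ulam theorem, $Z\circ\psi$ vanishes somewhere on this boundary. Step 1 then gives $c_r\ge M$.

\emph{Step 3: a bounded Palais--Smale sequence.} Following \cite{Je,HIT}, let $\Psi(\vartheta,v)=\Phi_r(v_{e^\vartheta})$. By \eqref{scal}, $\Psi$ is $C^1$ on $\R\times X$, and it is even in $v$. Consider pairs $(\vartheta,\psi)$, where $\psi\in\Gamma$ and $\vartheta:B\to\R$ is continuous, even and zero on $\partial B$. The minimax level of $\Psi$ over these pairs is again $c_r$, since $\psi_{e^\vartheta}\in\Gamma$. Apply the equivariant quantitative deformation lemma \cite[Lemma 3.1]{Wi} to almost optimal pairs $(0,\psi)$. This gives points $(\vartheta_i,z_i)$ at which $\vartheta_i\to0$, $\Psi\to c_r$ and $\Psi'\to0$. The functions $v_i=(z_i)_{e^{\vartheta_i}}$ form a Palais--Smale sequence for $\Phi_r$ at level $c_r$, and
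\[
\frac{\mu(\gamma_q-1)}qP_q(v_i)+\epsilon\,\frac{\gamma_r-1}rP_r(v_i)=(\Psi-\partial_\vartheta\Psi)(\vartheta_i,z_i)\to c_r .
\]
Let $r_1=q$ if $\mu>0$, and $r_1=r$ if $\mu=0$. For large $i$ we obtain $P_{r_1}(v_i)\le C$ and $I(v_i)\le C+CP_p(v_i)$. Since $p$ lies between $r_0$ and $r_1$,
\[
P_p(v_i)\le P_{r_0}(v_i)+P_{r_1}(v_i)\le CI(v_i)^{\gamma_{r_0}}+C .
\]
As $\gamma_{r_0}<1$, it follows that $I(v_i)\le C$. Since $r\ne2^*$, the compact embeddings and \eqref{S+} give a convergent subsequence.
\end{proof}

\begin{remark}
The choice $\epsilon=0$ gives infinitely many solutions for the nonlinearity $\lambda|u|^{p-2}u+|u|^{q-2}u$, for every $\lambda\in\R$ and every $q$ strictly between $p$ and $2^*$. For this nonlinearity, \cite[Theorems 1.4 and 1.6]{GMPR} give one solution when $4<q<2^*$.
\end{remark}

\section{Solutions to the critical problem}\label{sec:crit}

We first describe how compactness can fail. Good and bad indices refer to a fixed $\eta\in(0,a)$.

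\begin{lemma}\label{lem:blow}
Let $r_n\to2^*$ in $\cR$, and let $v_n$ be critical points of $\Phi_{r_n}$ that are bounded in $X$. Along a subsequence, $v_n$ converges weakly to a critical point $v$ of $\Phi_{2^*}$, and one of the following holds.
\begin{enumerate}
\item[(a)] $v_n\to v$ in $X$ and $\Phi_{r_n}(v_n)\to\Phi_{2^*}(v)$.
\item[(b)] There are integers $T_n\to\infty$ such that $-T_n$ is bad for $v_n$, while the bad indices $j>-T_n$ stay in a bounded set. Moreover,
\begin{gather}
\int_{J_{-T_n}}e^{\kappa_qt}|v_n|^q\ge ce^{-\kappa_qT_n},\label{lower}\\
\|e^{-\eta|t-\tau|}v_n\|^2\le Ce^{2\eta\tau}+Ce^{-2\eta(\tau+T_n)_+}\qquad\text{for all }\tau\le0,\label{neck}
\end{gather}
and $\Phi_{r_n}(v_n)\ge c_1$, where $c_1>0$ depends only on $N,s,\alpha,q,\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v_n\rightharpoonup v$ in $X$ and $v_n\to v$ in $L^{\bar r}_{\rm loc}$. By \eqref{D}, the integrals $\int_{J_j}\rho_{v_n}$ are bounded, so $W_{v_n}\to W_v$ locally uniformly. Testing with functions in $C_c^\infty$ shows that $\Phi_{2^*}'(v)=0$.

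By \eqref{D} and interpolation between $L^2$ and $L^{\bar r}$,
\begin{equation}\label{right}
\|v_n\|_{L^{r_n}(J_j)}+\|v\|_{L^{r_n}(J_j)}\le Ce^{-c|j|}
\end{equation}
for $j\ge0$. Since $\kappa_{r_n}\to0$, the bad indices are bounded above for large $n$. A bad index $j\le0$ has $\|v_n\|_{L^{r_n}(J_j)}\ge c$, and hence $\|v_n\|_{L^2(J_j)}\ge c$ by the same interpolation. So the number of bad indices is bounded. Along a subsequence, either they all stay in a bounded set, or there are $T_n$ as in the first sentence of (b). In the latter case \eqref{lower} holds.

Apply Lemma \ref{lem:agmon} with $\omega=e^{-\eta|t-\tau|}$. By H\"older's inequality, the part of the first integral over $t\le-T$ is at most $Ce^{-\kappa_qT}\|\omega v_n\|^2$. It can be absorbed if $T$ is fixed large enough. Since $P_p(v_n)$, $P_q(v_n)$ and $P_{r_n}(v_n)$ are bounded, we obtain \eqref{neck}. If all bad indices stay in a bounded set, we obtain it without the last term.

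In that case \eqref{right} holds for all $j\in\mathbb Z$, and so $P_{r_n}(v_n-v)\to0$. The same is true of $P_p$ and $P_q$ by compactness. Hence $I'(v_n)(v_n-v)\to0$, and \eqref{S+} gives (a).

In the other case, the bad index $-T_n\le0$ gives $P_{r_n}(v_n)\ge\epsilon_0^{r_n/(r_n-2)}$. The bound on the level then follows from \eqref{level}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:inf}}]
\addcontentsline{toc}{subsection}{Proof of Theorem~\ref{th:inf}}
The hypothesis says that $\kappa_q<a$. Since $\kappa_q\le\kappa_p$, by \eqref{exps} we can choose $\beta$ and $\eta$ with
\[
\kappa_q<\beta<\eta<a,\qquad\beta<\min\{\nu,\nu/2+b\},\qquad\text{and }\beta<\kappa_p\text{ if }\mu>0 .
\]
Given $M$, take $r_n\to2^*$ and let $v_n$ be given by Proposition \ref{prop:minimax}. It suffices to exclude case (b) of Lemma \ref{lem:blow}, for then $\Phi_{2^*}$ has a critical value $\ge M$.

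Suppose that (b) holds. We drop the index $n$ and put $\tau=-T/2$. Fix a smooth $\phi_0$ with $0\le\phi_0\le1$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Apply \eqref{locpoh} with $\phi=\phi_0(\cdot-\tau)$. Since $[\phi]=0$ unless $\min\{t,y\}\le\tau$, we get
\begin{equation}\label{balance}
\int\phi\,G_t\le|Q_\phi(v)|+\int|\phi'G|+C\int_{-\infty}^\tau W_vv^2 .
\end{equation}

Choose cutoffs with $\chi_1^2+\chi_2^2+\chi_3^2=1$, where $\chi_1$ is supported in $(-\infty,-1]$, $\chi_3$ is supported in $[0,\infty)$, and $\chi_2$ has compact support. By Lemma \ref{lem:loc},
\[
|Q_{\phi_0}(z)|\le C\|\chi_2z\|^2+C\|e^{-\eta|t|}z\|_2^2\le C\|e^{-\eta|t|}z\|^2 .
\]
Take $z=v(\cdot+\tau)$. By \eqref{neck}, $|Q_\phi(v)|\le Ce^{-\eta T}$. The second term on the right of \eqref{balance} obeys the same bound, because all powers in $G$ exceed $2$ and the exponential weights are at most $1$ for $t\le0$.

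For $j\le\tau$, \eqref{neck} gives $\|v\|_{H^s(J_j)}^2\le Ce^{-2\eta(j+T)_+}$. Since $0<\beta<2\eta$,
\[
\Sigma:=\sum_{j\le\tau}e^{\beta j}\|v\|_{H^s(J_j)}^2\le Ce^{-\beta T}.
\]
Pick $\beta'\in[0,\nu/2]$ with $\beta-\nu/2\le\beta'<b$. The bounds on $D(v)$ and $\|v\|_2$ give
\[
\int_{J_j}\rho_v\le C\min\{1,e^{\nu j/2}\}\le Ce^{\beta'j}\qquad\text{for all }j .
\]
Hence $W_v(t)\le Ce^{(\nu/2+\beta')t}\le Ce^{\beta t}$ for $t\le0$. So the last term of \eqref{balance} is at most $C\Sigma$.

It remains to estimate the left side. The term of $G_t$ with exponent $r$ is nonnegative. The term with exponent $q$ has a positive coefficient by \eqref{H}, and contributes at least $ce^{-\kappa_qT}$ by \eqref{lower}. If $\mu>0$ there is a separate term with exponent $p$, and it contributes at least $-C\Sigma$ because $\kappa_p>\beta$. Altogether,
\[
ce^{-\kappa_qT}\le Ce^{-\beta T}.
\]
This is impossible for large $T$.
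\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:large}}]
\addcontentsline{toc}{subsection}{Proof of Theorem~\ref{th:large}}
Let $\mu\ge1$ and $\tau=\mu^{-1/(\gamma_q-1)}$. By \eqref{scal},
\[
\Phi_r(v_\tau)=\tau\Big(I-\frac\lambda pP_p-\frac1qP_q-\frac\epsilon rP_r\Big)(v),\qquad\epsilon=\tau^{\gamma_r-1}\in(0,1].
\]
Apply Proposition \ref{prop:minimax} $m$ times to the functional in parentheses. We get disjoint intervals $[M_i,M_i']\subset(0,\infty)$, $1\le i\le m$, independent of $\mu$ and $r$, such that $\Phi_r$ has a critical value in each $[\tau M_i,\tau M_i']$. The corresponding critical points are bounded as $r\to2^*$. Take $\eta=a/2$, and take $\mu$ so large that $\tau\max_iM_i'<c_1$. Then case (b) of Lemma \ref{lem:blow} cannot occur, and $\Phi_{2^*}$ has a critical value in each of these intervals.
\end{proof}

\section{The threshold for existence}\label{sec:sharp}

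Put
\[
\ell=\frac1{2a}-\frac1\nu .
\]
If $\sigma<0$, then $\ell<0$. If $\sigma>0$, then \eqref{exps} gives $\kappa_p\ell=1+(2^*-2p)/2$, and when $\ell>0$ the inequality $\kappa_q\ell\ge1$ means $q\le q_*$. So exactly one of the following holds:
\begin{itemize}
\item $\kappa_q\ell<1$;
\item $q=p$ and $2p=2^*$;
\item $q$ is exceptional, in which case $\kappa_q\ell\ge1$.
\end{itemize}
The last two cases require a priori estimates, which we prove first.

\subsection{Estimates for all solutions when \texorpdfstring{$2p\le2^*$}{2p<=2*}}

Assume $2p\le2^*$. Then $\sigma>0$ and $\nu(p-2)/2=\kappa_p\ge ap$. Since $p<4$ and $\alpha<N$, it follows that
\begin{equation}\label{range}
4a<\nu<4s .
\end{equation}
In particular $N<4s$. Hence $s>1/2$, and $H^s(J_j)$ embeds in $C(J_j)$. In this subsection we fix a multiplier $\phi$ with
\[
\phi(t)=e^{2at}\ \text{ for }t\le0,\qquad\phi'\asymp e^{-2a|t|},\qquad|\phi''|\le C\phi' .
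\]
The following lemma is proved in Appendix \ref{app:Q}.

\begin{lemma}\label{lem:Q}
If $2p\le2^*$, then for all $z\in X$,
\begin{gather}
c\|z\|_{H^s(J_0)}^2\le Q_\phi(z)+C\int\phi'z^2,\label{Q1}\\
c\|z\|_{H^s(J_0)}^2+c\sup_{y<t\le-1}\frac{|e^{at}z(t)-e^{ay}z(y)|^2}{|t-y|^{2s-1}+|t-y|}\le Q_\phi(z)+CD(z)^{1/2}.\label{Q2}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:apriori}
Let $2p\le2^*$, $\lambda,\mu\ge0$ and $r\in\cR$. Let $v\ne0$ be a critical point of $\Phi_r$, and put
\[
d=D(v),\qquad t_1=-\nu^{-1}\log d,\qquad w=v_{1/d}=d^{-1/2}v(\cdot+t_1).
\]
Then $e^{at}w$ has a fixed modulus of continuity on $(-\infty,-1]$, and
\begin{equation}\label{wb}
\|w\|_{H^s(J_j)}^2\le C(1+e^{-\nu j/2})\ \ (j\in\mathbb Z),\qquad|w(t)|\le C(1+|t|)^{1/2}e^{-at}\ \ (t\le0).
\end{equation}
If $r=2^*$, then also
\begin{equation}\label{vb}
\|v\|_\infty^2+\sup_\tau\int_\tau^{\tau+1}|v|^{2^*}\le C(1+d),\qquad\sup_{\tau\ge t_1}\int e^{-2a|t-\tau|}|v|^{2^*}\le Cd .
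\end{equation}
The constants and the modulus of continuity depend only on $N,s,\alpha$.
\end{lemma}

\begin{proof}
Use \eqref{locpoh} with the multiplier $\phi(\cdot-\tau)$. All terms of $G$ and $G_t$ are nonnegative, so
\begin{equation}\label{Qd}
Q_\phi(v(\cdot+\tau))+\frac1r\int\phi'(t-\tau)e^{\kappa_rt}|v|^r\le Cd\qquad\text{for all }\tau\in\R .
\end{equation}
In particular $Q_\phi(w(\cdot+j))\le C$, while $D(w(\cdot+j))=e^{-\nu j}$. Now \eqref{Q2} gives the first bound in \eqref{wb}, and hence $|w|\le C$ on $[-1,\infty)$. With $j=0$, it then gives the modulus of continuity and the second bound.

Let $r=2^*$. The first estimate in \eqref{vb} follows from \eqref{Qd} and \eqref{Q1}, after absorbing $\int\phi'(t-\tau)v^2$ by Young's inequality. The second follows from \eqref{Qd} and \eqref{Q2}, because $D(v(\cdot+\tau))^{1/2}\le d$ for $\tau\ge t_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:sharp}(ii)}]
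\addcontentsline{toc}{subsection}{Proof of Theorem~\ref{th:sharp}(ii)}
Let $\lambda,\mu\ge0$ and let $v\ne0$ be a critical point of $\Phi_{2^*}$. We use the notation of Lemma \ref{lem:apriori}. We shall show that
\begin{equation}\label{goal}
P_p(v)+P_q(v)\le Cd,
\end{equation}
with $C$ independent of $v,\lambda,\mu$. Since $\kappa_{2^*}=0$, \eqref{poh} then gives $d\le C(\lambda+\mu)d$, which proves the claim.

Here $\kappa_p>ap$. So \eqref{wb} and \eqref{GN} give $\int_{J_j}e^{\kappa_pt}|w|^p\le Ce^{-c|j|}$ for all $j$. In terms of $v$,
\[
\int_{t_1+J_j}e^{\kappa_pt}|v|^p\le Cde^{-c|j|}.
\]
Hence $P_p(v)\le Cd$, and we may assume $q>p$. Write $q=(1-\vartheta)p+\vartheta2^*$ with $0<\vartheta<1$. By H\"older's inequality,
\[
\int_{t_1+J_j}e^{\kappa_qt}|v|^q\le\big(Cde^{-c|j|}\big)^{1-\vartheta}\Big(\int_{t_1+J_j}|v|^{2^*}\Big)^\vartheta .
\]
Together with \eqref{vb}, this gives $\int_{t_1}^\infty e^{\kappa_qt}|v|^q\le Cd$. It also proves \eqref{goal} when $d\ge d_0$, for any fixed $d_0\in(0,1)$. It remains to bound the integral over $(-\infty,t_1)$ when $d<d_0$. In that case $|v|\le C$.

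Suppose first that $\kappa_q\ell>1$. Since also $\gamma_q>1$, there is $m<\min\{q,\kappa_q/a\}$ with $m/2-\kappa_q/\nu\ge1$. By \eqref{wb},
\[
\int_{-\infty}^{t_1}e^{\kappa_qt}|v|^q\le C\int_{-\infty}^{t_1}e^{\kappa_qt}|v|^m=Cd^{\,m/2-\kappa_q/\nu}\int_{-\infty}^0e^{\kappa_qt}|w|^m\le Cd .
\]

Now suppose that $\kappa_q\ell=1$. Then $\gamma_q>1$ means $\kappa_q<aq$, so we can fix $\eta\in(\kappa_q/q,a)$. Put $t_0=\ell\log d$, so that $e^{2at_0}=de^{2at_1}$ and $e^{\kappa_qt_0}=d$. By \eqref{vb},
\[
\int_{J_j}|v|^{2^*}\le C\big(d+e^{-2a(j-t_0)}\big).
\]
If $d_0$ is small, all $j\ge t_0+C$ are therefore good. By \eqref{poh}, $\lambda P_p(v)+\mu P_q(v)\le Cd$. Apply Lemma \ref{lem:agmon} with $\omega=\min\{1,e^{\eta(t-j)}\}$, using $|v|\le C$ on the bad intervals. We obtain
\[
\|v\|_{L^\infty(J_j)}^2\le Cd+Ce^{-2\eta(j-t_0)_+}.
\]
Since $q\eta>\kappa_q$, summation gives
\[
\int_{-\infty}^{t_1}e^{\kappa_qt}|v|^q\le Cd^{\,q/2}e^{\kappa_qt_1}+Ce^{\kappa_qt_0}=Cd^{\gamma_q}+Cd\le Cd .\qedhere
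\]
\end{proof}

\subsection{Sequences with weak limit zero}

We turn to Theorem \ref{th:sharp}(i). Suppose that \eqref{H} holds and that \eqref{P} has only the trivial solution. Fix $\eta\in(0,a)$. If $\kappa_q\ell<1$, we take $\eta$ so close to $a$ that
\begin{equation}\label{eta}
\kappa_q\Big(\frac1{2\eta}-\frac1\nu\Big)<1 .
\end{equation}
Take $r_n\to2^*$ and let $v_n$ be given by Proposition \ref{prop:minimax} with $M=1$. Along a subsequence $v_n\rightharpoonup0$, and case (b) of Lemma \ref{lem:blow} holds. Since $v_n\to0$ in $L^{\bar r}_{\rm loc}$, every $j>-T_n$ is good for large $n$. By compactness, $P_p(v_n)$ and $P_q(v_n)$ tend to $0$. By \eqref{poh}, so does $D(v_n)$. We shall rescale $v_n$ to produce an eigenfunction.

\begin{lemma}\label{lem:resc}
Let $D(v_n)\le d_n\to0$ and $w_n=(v_n)_{1/d_n}$. Suppose that $\sup_n\sup_{j\ge-R}\|w_n\|_{H^s(J_j)}<\infty$ for every $R$. Along a subsequence, $w_n\to w$ in $L^{\bar r}_{\rm loc}$, where $w\in H^s_{\rm loc}$, $D(w)\le1$ and
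\begin{equation}\label{eig}
Lw+W_ww=\lambda e^{\kappa_pt}|w|^{p-2}w
\end{equation}
in the sense of distributions. If $w=0$, then for every integer $R$,
\begin{equation}\label{van}
\sum_{j\ge-R}e^{\nu j}\|w_n\|_{L^2(J_j)}^4+\int_{-R}^\infty e^{\kappa_pt}|w_n|^p\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{scal}, $w_n$ is a critical point of
\[
I-\frac\lambda pP_p-\frac\mu qd_n^{\gamma_q-1}P_q-\frac1{r_n}d_n^{\gamma_{r_n}-1}P_{r_n}.
\]
The last two coefficients tend to $0$. Local compactness gives the limit $w$. Since $D(w_n)\le1$, we have $\|w_n\|_{L^2(J_j)}\le Ce^{-\nu j/4}$, and $W_{w_n}\to W_w$ locally uniformly. Fix $\eta'\in(\nu/4,a+2s)$. Then $e^{-\eta'|t|}(w_n-w)\to0$ in $L^2$. For $\psi\in C_c^\infty$ we have $|L\psi|\le Ce^{-(a+2s)|t|}$, so we can pass to the limit in the equation. This proves \eqref{eig}.

Suppose $w=0$. By \eqref{GN}, the integral of $e^{\kappa_pt}|w_n|^p$ over $J_j$ is at most $Ce^{-cj}$ for $j\ge0$. By H\"older's inequality between the exponents $p$ and $2^*$, the same holds for $e^{\kappa_qt}|w_n|^q$. So both functions tend to $0$ in $L^1(-R-1,\infty)$.

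Let $\chi$ be a cutoff equal to $0$ on $(-\infty,-R-1]$ and to $1$ on $[-R,\infty)$. Test the equation of $w_n$ with $\chi^2w_n$. For large $n$, the support of $\chi$ corresponds to good intervals of $v_n$. So by \eqref{good} the term with exponent $r_n$ is at most $\frac12\|\chi w_n\|^2$. Now \eqref{IMS} and Lemma \ref{lem:loc} give
\[
\int\chi^2W_{w_n}w_n^2\le C\|e^{-\eta'|t|}w_n\|_2^2+o(1)\to0 .
\]
Together with \eqref{D}, this proves \eqref{van}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:sharp}(i)}]
\addcontentsline{toc}{subsection}{Proof of Theorem~\ref{th:sharp}(i)}
We continue with the sequence $v_n$ and show that $\lambda$ is an eigenvalue.

\emph{Case 1: $\kappa_q\ell<1$.} Put
\[
d_n=D(v_n)+P_p(v_n)+P_q(v_n),\qquad S_n=T_n-\nu^{-1}\log d_n,\qquad B_n=d_n^{-1}e^{-2\eta S_n}.
\]
By \eqref{lower}, $d_n\ge ce^{-\kappa_qT_n}$. Hence $S_n\le CT_n$. By \eqref{eta} we also get
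\[
B_n=d_n^{2\eta/\nu-1}e^{-2\eta T_n}\le Ce^{-cT_n}.
\]
Let $w_n=(v_n)_{1/d_n}$ and $\omega_j=\min\{1,e^{\eta(t-j)}\}$. Apply Lemma \ref{lem:agmon} to $v_n$ with the corresponding translate of $\omega_j$. All bad indices are at most $-T_n$, so
\begin{equation}\label{wn}
\|\omega_jw_n\|^2\le C+Cd_n^{-1}e^{-2\eta(j+S_n)_+}\le C+CB_ne^{-2\eta j}\qquad(j\in\mathbb Z).
\end{equation}
Thus Lemma \ref{lem:resc} applies. The limit satisfies $\|\omega_jw\|\le C$ for all $j$. Letting $j\to-\infty$, we find $w\in X$. It remains to show that $w\neq0$.

Suppose $w=0$. We use the first bound in \eqref{wn}. The exponent $\nu j-4\eta(j+S_n)_+$ is increasing for $j\le-S_n$ and affine for $-S_n\le j\le0$. Hence, for $R\geq0$,
\[
\sum_{j<-R}e^{\nu j}\|w_n\|_{L^2(J_j)}^4\le Ce^{-\nu R}+CS_n\big(d_n^{-1}e^{-\nu T_n}+B_n^2\big).
\]
In the same way, using $\gamma_p=1$,
\[
\int_{-\infty}^{-R}e^{\kappa_pt}|w_n|^p\le Ce^{-\kappa_pR}+CS_n\big(d_n^{-1}e^{-\kappa_pT_n}+B_n^{p/2}\big).
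\]
Since $\kappa_q<\nu$, the first estimate and \eqref{van} give $D(w_n)\to0$, that is, $D(v_n)=o(d_n)$. If $\mu>0$, then $\kappa_q<\kappa_p$, and likewise $P_p(v_n)=o(d_n)$. Then \eqref{poh} gives $P_q(v_n)=o(d_n)$. If $\mu=0$, then \eqref{poh} gives $P_p(v_n)=P_q(v_n)=o(d_n)$ directly. In both cases $d_n=o(d_n)$, a contradiction.

\emph{Case 2: $q=p$ and $2p=2^*$.} Here $\mu=0$, $\lambda>0$ and $\kappa_p=ap$. Take $d_n=D(v_n)$, so that $D(w_n)=1$. By \eqref{wb}, Lemma \ref{lem:resc} applies. By \eqref{wb} and $\nu>4a$, the sum $\sum_{j<-R}e^{\nu j}\|w_n\|^4_{L^2(J_j)}$ is small for large $R$, uniformly in $n$. So \eqref{van} fails, and $w\ne0$. It remains to show that $w\in H^s(\R)$.

By \eqref{poh}, $P_p(w_n)$ is bounded. Hence $P_p(w)<\infty$, which means $e^{at}w\in L^p(\R)$. By Lemma \ref{lem:apriori}, $e^{at}w$ is uniformly continuous on $(-\infty,-1]$, so it tends to $0$ at $-\infty$. Also, $w$ is bounded on $[-1,\infty)$. We can therefore choose $A$ so large that $|w|\le Ae^{\eta t}$ on $[-1,\infty)$ and
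\[
\lambda e^{\kappa_pt}|w|^{p-1}=\lambda e^{at}|e^{at}w|^{p-1}\le A(\Lambda-\Lambda_\eta)e^{\eta t}\qquad\text{for }t\le0 .
\]
For $\epsilon>0$, let $\bar w=Ae^{\eta t}+\epsilon e^{-at}$. The right side above equals $L\bar w$. The function $\psi=(w-\bar w)_+$ belongs to $H^s$ and has compact support in $(-\infty,-1]$. Since $w$ and $\bar w$ are $O(e^{a|t|})$, we may test their equations with $\psi$. On the set $\{\psi>0\}$ we have $W_ww\geq0$, so
\[
\|\psi\|^2\le\cL(w-\bar w,\psi)\le0 .
\]
Let $\epsilon\to0$ and repeat the argument with $-w$. We get $|w|\le Ae^{\eta t}$. Together with \eqref{D}, this shows that $w\in L^2(\R)$.

Finally, test \eqref{eig} with $\chi_m^2w$, where $\chi_m=\chi(\cdot/m)$, $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi(0)=1$. By \eqref{IMS}, $\|\chi_mw\|^2\le C\|w\|_2^2+\lambda P_p(w)$. Letting $m\to\infty$ gives $w\in X$, so $\lambda$ is an eigenvalue.
\end{proof}

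\appendix

\section{Appendix: Regularity and the Pohozaev identity}\label{app:poh}

\begin{lemma}\label{lem:reg}
Let $f$ be as in Theorem \ref{th:poh} and let $v\in X$ solve \eqref{eq}. Then $v\in H^{1+2s}_{\rm loc}(\R)$, and $W_v$ is locally Lipschitz.
\end{lemma}

\begin{proof}
The operator $L$ is the Fourier multiplier with symbol
\[
4^s\,\Big|\Gamma\Big(\frac{N+2s}4+\frac{i\xi}2\Big)\Big|^2\Big/\Big|\Gamma\Big(\frac{N-2s}4+\frac{i\xi}2\Big)\Big|^2 ;
\]
see \cite{DG}. By Stirling's expansion, this is a classical elliptic symbol of order $2s$. Local elliptic regularity \cite[Chapter XI]{Ta} therefore applies: if $v\in L^2(\R)$ and $Lv\in H^{m,\varrho}_{\rm loc}$ with $1<\varrho<\infty$, then $v\in H^{m+2s,\varrho}_{\rm loc}$.

By \eqref{kern} and \eqref{D}, $W_v$ is locally bounded. So $|Lv|\le C(1+|v|^{\bar r-1})$ on compact sets. Suppose $v\in L^\varrho_{\rm loc}$ with $\bar r\le\varrho<\infty$. Then $v\in H^{2s,\varrho/(\bar r-1)}_{\rm loc}$. By Sobolev's embedding, $v\in L^{\varrho'}_{\rm loc}$ for every $\varrho'\in[1,\infty]$ with
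\[
\frac1{\varrho'}>\frac1\varrho-\Big(2s-\frac{\bar r-2}{\bar r}\Big).
\]
The number in parentheses is positive. Starting from $\varrho=\bar r$, we reach $v\in L^\infty_{\rm loc}$ in finitely many steps.

The kernel $k$ is continuous and monotone on each half-line, so $k'\in L^1$. By \eqref{kern} and \eqref{D}, the derivative $W_v'=\frac\nu2W_v+e^{\nu t/2}(k'*\rho_v)$ is now locally bounded. Thus $G_v(t,v)-W_v(t)v$ is a locally Lipschitz function of $t$ and of the value of $v$. It follows that $v\in H^m_{\rm loc}$ with $0<m\le1$ implies $Lv\in H^m_{\rm loc}$, and hence $v\in H^{m+2s}_{\rm loc}$. Iterating from $m=s$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:poh}}]
Suppose first that $\phi$ has compact support. By Lemma \ref{lem:reg}, $\phi v'\in X$, and we test \eqref{eq} with it. The linear term is $Q_\phi(v)$, by \eqref{LQ}. For the other two terms, integration by parts gives
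\begin{align*}
\int G_v\,\phi v'&=-\int\phi'G-\int\phi\,G_t,\\
\int W_vv\,\phi v'&=-\int\Big(\frac\nu4\phi+\frac12\phi'\Big)W_vv^2-\frac12\iint\phi(t)k'(h)\rho_v(t)\rho_v(y).
\end{align*}
Since $k'$ is odd, symmetrizing the last integral yields \eqref{locpoh}.

For a general multiplier, apply this to $\phi\,\chi(\cdot/m)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $m\to\infty$. These functions are bounded in $C^1$. Dominated convergence applies, because $|K_\phi|\le C\|\phi\|_{C^1}K$, $|[\phi]k'|\le C\|\phi\|_{C^1}k$, and $G,G_t\in L^1$ by the growth condition on $f$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:poh}}]
We have $G_t=\operatorname{sgn}(\sigma)|x|^N\big(NF(u)-af(u)u\big)$. So \eqref{locpoh} with $\phi=1$ reads
\[
\int_{\R^N}\big(NF(u)-af(u)u\big)=\frac\sigma4\int_{\R^N}(I_\alpha*u^2)u^2 .
\]
Add $a$ times the identity obtained by testing the equation with $u$, and note that $a+\sigma/4=(N+\alpha)/4$.
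\end{proof}

\section{Appendix: Lower bounds for the Pohozaev form}\label{app:Q}

Throughout this appendix $2p\le2^*$. By \eqref{range}, $0<a<s<1$, $s>1/2$ and $N\in\{2,3\}$.

\begin{lemma}\label{lem:K}
For $h>0$,
\[
-\frac{K'(h)}{K(h)}\ge(1+2s)\coth h-(1-a)\ge2a\coth(ah).
\]
\end{lemma}

\begin{proof}
For $0\le\varrho<1$, the mean of $|e_1-\varrho\theta|^{-2\beta}$ over $S^{N-1}$ equals ${}_2F_1(\beta,\beta+1-\frac N2;\frac N2;\varrho^2)$. Take $\beta=a+2s$ and $\varrho=e^{-h}$, and apply Euler's transformation. This gives
\[
K(h)=Ce^{-(a+2s)h}(1-e^{-2h})^{-1-2s}\,{}_2F_1\big(-s,a-1;\tfrac N2;e^{-2h}\big).
\]
Both $-s$ and $a-1$ lie in $(-1,0)$, so the last series has nonnegative coefficients. It is therefore decreasing in $h$, and logarithmic differentiation gives the first inequality.

The function $x\mapsto x\coth(xh)$ is convex, so $a\coth(ah)\le a\coth h+(1-a)/h$. It thus suffices to show that
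\[
(1+2s-2a)\coth h\ge(1-a)(1+2/h).
\]
Comparing power series gives $(1-h^2/3)\sinh^2h\le h^2$, that is, $\coth^2h\ge2/3+h^{-2}$. By the Cauchy--Schwarz inequality,
\[
1+2/h\le\sqrt{11/2}\,\coth h\le\tfrac{12}5\coth h .
\]
So we only need $2s-1\ge\frac25(1-a)$. If $N=3$, this holds because $1-a=s-1/2$. If $N=2$, it reads $s\ge5/8$. In that case $\alpha<2$ gives
\[
\frac{4s+2}{s+1}<p\le\frac{2^*}2=\frac1{1-s}.
\]
Hence $4s^2-s-1>0$, and so $s>5/8$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:Q}}]
By density we may assume $z\in C_c^\infty$.

\emph{Proof of \eqref{Q1}.} By Lemma \ref{lem:K} and $|\phi''|\le C\phi'$, for $|h|\le1$ we have
\[
-K_\phi\ge(2s-1-C|h|)\,\phi'(t)K(h).
\]
Hence $-K_\phi\ge c\phi'(t)K(h)$ for $|h|<h_0$, if $h_0$ is small. For $|h|\ge h_0$,
\[
|K_\phi|\le C\phi'(t)(1+|h|)e^{2a|h|}K(h).
\]
This is integrable in $h$, because $a<2s$. Since $K_\phi$ is symmetric in $t$ and $y$, we obtain
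\[
Q_\phi(z)\ge c\iint_{|h|<h_0}\phi'(t)K[z]^2-C\int\phi'z^2,
\]
and \eqref{Q1} follows.

\emph{The exponential multiplier.} Let $z_1\in C_c^\infty$ and $\zeta=e^{at}z_1$. By the definition of $\Lambda$,
\[
e^{at}Lz_1(t)=\mathrm{p.v.}\!\int K(h)e^{ah}[\zeta]\,dy .
\]
Multiply by $e^{at}z_1'=\zeta'-a\zeta$ and integrate, truncating $K$ near $0$ as in the proof of \eqref{LQ}. We have $2[\zeta]\zeta'(t)=\partial_t[\zeta]^2$ and $2[\zeta]\zeta(t)=[\zeta]^2+[\zeta^2]$. For fixed $h$, the term $[\zeta^2]$ has integral zero in $y$. Integrating by parts and keeping the part that is even in $h$, we get
\[
\cL(z_1,e^{2at}z_1')=\frac12\iint\widetilde K(h)[\zeta]^2,\qquad\widetilde K=-K'\sinh(ah)-2aK\cosh(ah).
\]
By Lemma \ref{lem:K}, $\widetilde K\ge0$ everywhere. Since $1+2s>2$, the same lemma gives $\widetilde K\ge cK$ for $|h|<h_0$, after decreasing $h_0$. Now apply the embedding $H^s\subset C^{s-1/2}$ on consecutive intervals of length $h_0$, and then the Cauchy--Schwarz inequality. For all $t,y$ we obtain
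\begin{equation}\label{morrey}
|\zeta(t)-\zeta(y)|^2\le C\big(|t-y|^{2s-1}+|t-y|\big)\,\cL(z_1,e^{2at}z_1').
\end{equation}

\emph{Proof of \eqref{Q2}.} Take cutoffs with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $(-\infty,-1]$ and $\chi_2=1$ on $[0,\infty)$. By Lemma \ref{lem:loc},
\[
Q_\phi(z)\ge Q_\phi(\chi_1z)+Q_\phi(\chi_2z)-C\|e^{-s|t|}z\|_2^2 .
\]
On the support of $z_1=\chi_1z$ we have $\phi=e^{2at}$, so $Q_\phi(z_1)=\cL(z_1,e^{2at}z_1')$ by \eqref{LQ}. By \eqref{morrey}, this term controls the supremum in \eqref{Q2}. By \eqref{Q1},
\[
Q_\phi(\chi_2z)\ge c\|z\|_{H^s(J_0)}^2-C\|z\|_{L^2(-1,\infty)}^2 .
\]
Finally, \eqref{D} gives $\|z\|_{L^2(J_j)}^2\le Ce^{-\nu j/2}D(z)^{1/2}$. Since $\nu<4s$, both error terms are at most $CD(z)^{1/2}$.
\end{proof}

\end{document}
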